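\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathcal C}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\O{\mathcal O}
\def\Mbar{\overline{M}}
\def\E{{\mathbf E}}
\def\t{{\mathbf t}}
\def\y{{\mathbf y}}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\QQ{\mathbb Q}
\def\p{\partial}
\def\h{\hbar}
\def\lan{\langle}
\def\ran{\rangle}
\def\Res{\operatorname{Res}}
\def\str{\operatorname{str}}
\def\tr{\operatorname{tr}}
\def\ev{\operatorname{ev}}
\def\ft{\operatorname{ft}}

\title[Forgetting a cycle]{Quantum Adams--Riemann--Roch \\ by forgetting a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Givental's quantum Adams--Riemann--Roch theorem, which expresses twisted permutation-equivariant K-theoretic GW-invariants of all genera through untwisted ones. The $k$th Adams operation is realized by a cycle of $k$ extra marked points, and the cycle is then forgotten with the help of a Koszul complex. Neither Kawasaki's formula nor any cohomological quantum Riemann--Roch theorem is used. We also show that the formula requires one unstable term to be included in the potential.
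\end{abstract}

\maketitle

\section*{Introduction}

In 1966, Atiyah \cite{At} described the Adams operation $\Psi^k(W)$ as the trace of the cyclic permutation of the factors in $W^{\otimes k}$. Much later, Nori \cite{No} built a proof of Riemann--Roch on this description, letting the cycle act on the $k$th power of a variety. Take for the variety the universal curve over a moduli space of stable maps. Its $k$th fibered power is nearly the moduli space with $k$ more marked points, and traces of permutations of marked points are exactly what permutation-equivariant quantum K-theory records. One may therefore expect this theory to determine its own twistings by Adams operations of index bundles.

That it does is the content of Givental's quantum Adams--Riemann--Roch theorem \cite[Theorem 1]{XI}, a K-theoretic counterpart of \cite{CoGi}. His proof goes by way of cohomology. It rests on the virtual Kawasaki formula \cite{ToK}, on the adelic description \cite{IX} of the total descendant potential through invariants of all the orbifolds $X\times B\ZZ_M$, and on the orbifold quantum Riemann--Roch theorems of Tseng \cite{Ts} and Tonita \cite{ToT}. He remarks that a direct argument in the spirit of Kabanov--Kimura \cite{KK} might exist.

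The present paper supplies one, in all genera and for $\Psi^k$ of both signs. The cotangent lines on the moduli space with $k$ extra points differ from those on the power of the universal curve by divisors of rational tails. We remove these divisors one orbit of the permutation at a time. A Koszul complex shows that an orbit with empty intersection does not affect the trace. The few remaining orbits are indexed by factorizations $k=rm$, and they produce the fractions $1/(1-q^m)$ in Givental's operator. Serre duality reduces negative $k$ to positive $k$.

The closest earlier work is the recent paper of Amini, Chou, Herr and Lee \cite{ACHL}. They compute equivariant push-forwards along maps forgetting several points, also by separating the contributions of rational tails. In their string equation the forgotten points carry no cotangent lines. In their dilaton equation these points carry $L-1$, and the answer involves free Lie algebras. Our Proposition with $G$ independent of $q$ is the one-cycle case of their string equation, and with $k=1$ it is their one-point formula, which extends Lee's \cite{Lee}. We do not use their results. Keeping to one cycle lets us treat all powers of $L$ by the same argument. Removing tails in order of size imitates Hassett's reductions \cite{Ha}; see \cite{ZZ} for related wall-crossing in K-theory. The use of Kapranov's map is borrowed from \cite{I}, and differentiation in the twisting parameters from \cite{CoGi}.

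One correction to the statement is necessary. With the potentials defined literally as in \cite{IX,XI}, the formula fails already for the point, because of a single unstable term. We include this term in the definition and explain it in Section 4. Theorem 2 of \cite{XI}, on twisting data that depend on $q$, is a separate statement which we do not discuss.

\section{Twisted correlators}

Let $X$ be a compact K\"ahler manifold and $K=K^0(X)\otimes\Lambda$, where $K^0(X)$ is generated by holomorphic bundles. The ground ring $\Lambda$ is a $\QQ$-algebra with Adams operations which contains Novikov's variables. It is complete with respect to an ideal $\Lambda_+$ such that $\Psi^r\Lambda_+\subset\Lambda_+^r$ for $r>0$. Laurent polynomials and rational functions of $q$ are understood modulo each power of $\Lambda_+$. We put $\K_+=K[q,q^{-1}]$, $\Psi^kq=q^k$ and $\Psi^k\h=\h^k$.

Call $(g,n,d)$ {\em stable} if $d\neq0$ or $2g-2+n>0$. Let $X_{g,n,d}$ be the moduli space of stable maps, $\ft:\C\to X_{g,n,d}$ its universal curve with dualizing sheaf $\omega$, and $\ev:\C\to X$ the universal map. For $G=\sum G_aq^a\in\K_+$ put
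\[ \kappa(G):=\ft_*\sum_a\ev^*(G_a)\otimes\omega^a .\]
This class is represented by finite complexes of $S_n$-equivariant vector bundles (see \cite{CoGi}). For $E\in K$ it is the class $E_{g,n,d}$ of \cite{XI}.

Like \cite{XI}, we take Lee's virtual structure sheaves $\O^{vir}$ as given. We need only two standard facts \cite{Lee,CoGi}.
\begin{itemize}
\item[(V1)] The maps forgetting marked points are flat, and pull back $\O^{vir}$ to $\O^{vir}$, and $\kappa(E)$ to $\kappa(E)$ for $E\in K$. These identifications come from the canonical one for $R\ft_*\ev^*$, and so commute with renumberings.
\item[(V2)] On $X_{0,n,0}=X\times\Mbar_{0,n}$ we have $\O^{vir}=\O$ and $\kappa(E)=E$.
\end{itemize}

Let $h\in S_n$ have cycles of lengths $r_1,\dots,r_l$. Assign to the $\nu$th cycle an input $w_\nu=\phi_\nu q^{a_\nu}$, with $\phi_\nu$ a bundle on $X$, and write $\phi_pq^{a_p}$ for the input of the cycle containing the point $p$. For an $S_n$-equivariant class $V$ put
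\[ \{w_1,\dots,w_l\,|\,V\}_h:=\str_hH^*\Big(X_{g,n,d};\ \O^{vir}\otimes V\otimes\bigotimes_p\ev_p^*\phi_p\otimes L_p^{a_p}\Big),\]
where $L_p$ are the cotangent lines. This symbol extends to $w_\nu\in\K_+$ additively, and a scalar $\lambda\in\Lambda$ comes out of $w_\nu$ as $\Psi^{r_\nu}\lambda$. It is $\Lambda$-linear in $V$. It is the correlator of \cite{IX} without the factor $\prod 1/r_\nu$.

A twisting datum is a sequence $\E=\{E^{(k)}\in K\}_{k\neq0}$. For convergence, $E^{(k)}$ and $\Psi^{-1}E^{(-k)}$ with $k>0$ are assumed to have coefficients in $\Lambda_+$; this is the role of the parameters $\lambda_\pm$ in \cite{XI}. The twisting class and the twisted pairing are
\[ \Theta=\exp\sum_{k\neq0}\frac{\Psi^k\kappa(E^{(k)})}{k},\qquad
(a,b)_\E=\chi\Big(X;\,ab\,\exp\sum_{k\neq0}\frac{\Psi^kE^{(k)}}{k}\Big).\]
For $\t=(\t_1,\t_2,\dots)$ with $\t_r\in\K_+$ define
\begin{equation}\label{F}
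\F^\E(\t)=\sum_{g,n,d}\frac{\h^{g-1}Q^d}{n!}\sum_{h\in S_n}\{\t_{r_1},\dots,\t_{r_l}\,|\,\Theta\}_h
+\frac{(\Psi^2\t_2(1),1)_\E}{2\h},
\end{equation}
where the sum is over stable triples. The last summand is the unstable term mentioned above. With $\E^{(r\bullet)}=\{E^{(rk)}\}_{k\ne0}$, the total descendant potential is
\begin{equation}\label{D}
\D_X^{tw}=\exp\sum_{r>0}\frac{\Psi^r}{r}\,\F^{\E^{(r\bullet)}}(\t_r,\t_{2r},\dots).
\end{equation}
Its value at $\E=0$ is $\D_X$.

We give $\t_r$ the {\em weight} $r$, so that $X_{g,n,d}$ contributes in weight $n$. The derivative of the sum in (\ref{F}) with respect to $\t_r$ in a direction $w$ can be written in two ways. One can replace the input of one $r$-cycle of $h$ by $w$, in all possible ways. Or one can add to $h$ a new $r$-cycle with the input $w$, and divide by $r$.

\section{A digression on traces}

When an operator permutes the summands of a direct sum, only the summands it preserves contribute to the trace. Both lemmas below are instances of this. For a graded bundle $U$ with an automorphism $\tau$ of finite order, put $\tr_\tau U=\sum(-1)^i\lambda\,U^i_\lambda$, where $U^i_\lambda$ are the eigenbundles. Tensor factors are permuted with Koszul signs.

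\medskip

{\tt Lemma 1.} {\em {\rm (a)} If $W$ is a finite complex of equivariant bundles, and $\sigma$ permutes the factors of $W^{\otimes k}$ cyclically, then $\tr_\sigma W^{\otimes k}=\Psi^kW$ in equivariant K-theory with complex coefficients.

{\rm (b)} Let $(U,\tau)$ be as above, on $X$. Put $\ev_p^*U\otimes L_p^a$ at each point $p$ of an $r$-cycle of $h$, and compose the action of $h$ with $\tau$ on one of these $r$ factors. The resulting supertrace is the correlator with the input $(\tr_\tau U)\,q^a$ at this cycle, extended $\CC$-linearly.}

\medskip

{\tt Proof.} For a single bundle, (a) is Atiyah's formula \cite{At}, an identity between Schur functors. For a complex, only the summands $(W^i)^{\otimes k}$ are preserved, and they enter with the sign $(-1)^{ik}(-1)^{i(k-1)}=(-1)^i$. In (b), only the summands having the same $U^i_\lambda$ in all $r$ places are preserved. They enter with the factor $(-1)^i\lambda$. \qed

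\medskip

Now let $\gamma$ be a renumbering of marked points, and abbreviate $\str_\gamma H^*(\O^{vir}\otimes W)$ to $\str(W)$.

\medskip

{\tt Lemma 2.} {\em Let $\gamma$ permute effective Cartier divisors $D_1,\dots,D_r$ cyclically. Suppose that their intersection $Z$ is empty, or that their local equations form a regular sequence along $Z$. Then for every equivariant bundle $W$,
\[ \str(W)-\str\big(W(-D_1-\dots-D_r)\big)=\str(W\otimes\O_Z).\]}

{\tt Proof.} The Koszul complex $\wedge^\bullet\bigoplus_\alpha\O(-D_\alpha)$ resolves $\O_Z$. Its summands are indexed by the subsets of $\{1,\dots,r\}$, and $\gamma$ preserves only the empty subset and the full one. The latter gives $\O(-\sum D_\alpha)$, with the sign $(-1)^r$ from its degree and the sign $(-1)^{r-1}$ of the cycle. \qed

\section{Formulations}

Let $\K$ be the space of $K$-valued rational functions of $q$ with poles only at $0$, $\infty$ and roots of unity. It carries the symplectic forms
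\[ \Omega_\E(f,g)=-[\Res_{q=0}+\Res_{q=\infty}]\,\big(f(q^{-1}),g(q)\big)_\E\,\frac{dq}{q}.\]
It splits into the Lagrangian subspaces $\K_+$ and $\K_-$, where $\K_-$ consists of the functions regular at $0$ and vanishing at $\infty$. We denote the projections by $[\ ]_\pm$. The loop space of \cite{XI} is the product of copies of $\K$ indexed by $r>0$, with the form $\sum_r\Psi^r\Omega_{\E^{(r\bullet)}}/r$. The quantum state $\lan\D\ran$ is $\D$ regarded as a function of $\y_r=1-q+\t_r$, up to a constant factor.

Givental's operator $\Box$ multiplies the $r$th component by $e^{A_r}$, where
\[ A_r(q)=\sum_{k\neq0}\frac{\Psi^kE^{(rk)}}{k(1-q^k)},\qquad
\delta_r:=A_r(q)+A_r(q^{-1})=\sum_{k\neq0}\frac{\Psi^kE^{(rk)}}{k}.\]

{\tt Theorem} (Quantum Adams--Riemann--Roch). $\lan\D_X^{tw}\ran=\widehat{\Box}\,\lan\D_X\ran$.

\medskip

Let us spell out the quantization. For a sequence $A=(A_r)$ of multipliers, let $\p_A$ be the derivative along the vector field $\dot\y_r=[A_r\y_r]_+$. The operator $a=A-\delta/2$ is infinitesimally symplectic. It preserves $\K_-$, since $A_r$ is regular at $0$ and $\infty$. So its hamiltonian has no $pp$-terms, and the rules of \cite{XI} give
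\[ \widehat a=\p_a+\sum_{r>0}\frac{\Psi^r}{r}\Big(\frac{\Omega_0(\y_r,a_r\y_r)}{2\h}\Big).\]
The remaining factor $e^{\delta/2}$ of $\Box$ identifies the twisted symplectic space with the untwisted one and respects the polarization. Thus\footnote{So $\widehat\Box$ pulls functions back along $\Box$, as prescribed in Section 3 of \cite{XI} and as its Corollary 3 requires. In the formulas following that corollary, $\Box^{-1}$ should be read as $\Box$.}
$(\widehat\Box\,\D)(\y)=(e^{\widehat a}\D)(e^{\delta/2}\y)$.

Replace $\E$ by $s\E$, where $s$ is a scalar fixed by the Adams operations. Differentiating $\D_s(\y)=(e^{s\widehat a}\D)(e^{s\delta/2}\y)$, and using that $\K_+$ is Lagrangian, we get
\begin{equation}\label{flow}
\frac{d}{ds}\log\D_s=\p_A\log\D_s+\sum_{r>0}\frac{\Psi^r}{r}\Big(\frac{\Omega_{s\E^{(r\bullet)}}(\y_r,A_r\y_r)}{2\h}\Big).
\end{equation}
This equation determines the power series $\D_s$ from $\D_0$. It therefore suffices to show that the potential twisted by $s\E$ satisfies (\ref{flow}) up to a summand independent of $\t$. The geometry needed for this is contained in one identity.

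\medskip

{\tt Proposition.} {\em Let $(g,n,d)$ be stable, $k>0$ and $G\in\K_+$. Put $P_m=\Psi^m(G)/(1-q^m)$. Then
\begin{align*}
\{w_1,\dots,w_l\,|\,V\,\Psi^k\kappa(G)\}_h
={}&\sum_{rm=k}\big\{w_1,\dots,w_l,[(1-q)P_m]_+\,\big|\,V\big\}_{h\sqcup(r)}\\
&+\sum_{\nu:\ r_\nu\mid k}r_\nu\,\big\{w_1,\dots,[w_\nu P_{k/r_\nu}]_+,\dots,w_l\,\big|\,V\big\}_h .
\end{align*}
In the first sum, $h\sqcup(r)$ is $h$ with a new $r$-cycle, and $V$ is pulled back to $X_{g,n+r,d}$.}

\section{An example}

To see why the last summand of (\ref{F}) is needed, omit it. Take $X=pt$, let $E^{(1)}=\epsilon$ be a free variable, and let all other $E^{(k)}$ vanish. Then $A_1=\epsilon/(1-q)$, and $A_r=0$ for $r>1$. Consider in (\ref{flow}), at $s=0$, the terms of order $\h^{-1}$ which are linear in $\t_2$ and free of the other $\t_r$. On the left there are none, because there are no stable rational curves with two marked points. On the right, the quadratic form involves only $\t_1$, but $\p_A$ inserts $\epsilon$ at a third marked point. The transposition on $\Mbar_{0,3}$ then contributes $\epsilon\,\Psi^2\t_2(1)/2\h$. So without the extra summand the formula fails to first order in $\epsilon$.

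The same term is familiar from the string and dilaton equations of \cite{VII}. Including it multiplies (\ref{D}) by an explicit function of $\t_2(1),\t_4(1),\dots$, so the Theorem is also an exact formula for the potentials without it. The term does not involve $\t_1$. Hence it does not change the varieties $\L_X$ and $\L_X^{tw}$ in the genus-$0$ applications of \cite{XI}, which are built from differentials in the first input.

\section{Rational tails}

We collect here the standard geometry of forgetful maps \cite{Kn,BM}. Fix a stable triple $(g,n,d)$ and put $\M=X_{g,n,d}$. Let $I$ be its set of marked points, which we call {\em old}. Let $\M_J$ be the moduli space with an additional set $J$ of {\em new} points. The forgetful map $\pi:\M_J\to\M$ is a tower of families of nodal curves. So it is flat, with Cohen--Macaulay fibers of pure dimension $|J|$.

A {\em tail} is a subset $T\subset I\sqcup J$ with $|T|\geq2$ and $|T\cap I|\leq1$. It defines the Cartier divisor $D_T\subset\M_J$ of curves on which a node cuts off a rational subcurve of degree $0$ carrying exactly the points of $T$. Let $\Mbar_T$ be the Deligne--Mumford space of such subcurves, marked by $T$ and the node, and let $\psi_T$ be its cotangent line at the node.

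\medskip

{\bf A.} Two divisors $D_T$ and $D_{T'}$ meet only if $T$ and $T'$ are nested or disjoint. For pairwise disjoint tails $T_1,\dots,T_r$, the intersection of their divisors is
\[ Z=\M'\times\Mbar_{T_1}\times\dots\times\Mbar_{T_r}.\]
Here $\M'$ is the moduli space in which each $T_\alpha$ is collapsed to one marked point, also denoted $T_\alpha$. This point counts as old if $T_\alpha$ contains an old point, so $\M'$ is again of the form $\M_{J'}$. We have $\O(D_{T_\alpha})|_Z=L_{T_\alpha}^{-1}\otimes\psi_{T_\alpha}^{-1}$. If $T'$ is the preimage of a tail of $\M'$, then $D_{T'}$ cuts out on $Z$ the pull-back of the divisor of that tail.

The space $Z$ is flat over $\M$, of relative dimension $|J|-r$. Hence the equations of the $D_{T_\alpha}$ form a regular sequence. By (V1), the derived restriction of $\O^{vir}$ to $Z$ is the pull-back of $\O^{vir}$ from $\M'$, since both are flat pull-backs from $\M$.

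\medskip

{\bf B.} For $p\in I\sqcup J$, let $y_p:\M_J\to\C$ be the position of $p$ on the curve obtained by forgetting $J$. Put $\bar L_p=y_p^*\omega$. Then $\ev_p=\ev\circ y_p$, and
\begin{equation}\label{compare}
L_p=\bar L_p\otimes\O\Big(\sum_{T\ni p}D_T\Big).
\end{equation}
For an old point and $J=\emptyset$ this is the definition of $L_p$. For $J=\{p\}$ it is the formula $L_p=\omega(\sum_{i\in I}D_{\{i,p\}})$ on $\C$. The general case follows by adding points one at a time: under the map $f$ forgetting $j$ we have $L_p=(f^*L_p)(D_{\{p,j\}})$ and $f^*D_T=D_T+D_{T\cup\{j\}}$. The isomorphism (\ref{compare}) extends the tautological one on the fiberwise dense locus where no component is contracted. So it commutes with renumberings.

\medskip

{\bf C.} The map $\rho=(y_j)_{j\in J}$ from $\M_J$ to the fibered power $\C^J$ over $\M$ satisfies $R\rho_*\O=\O$. Indeed, $\M_{J\sqcup\{j\}}\to\M_J\times_\M\C$ is the stabilization of a family of curves. It contracts trees of rational curves, so it has this property, and the claim follows by induction and flat base change. By the K\"unneth formula, for a bundle $F$ on $\C$,
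\begin{equation}\label{power}
R\pi_*\bigotimes_{j\in J}y_j^*F=(R\ft_*F)^{\otimes J}.
\end{equation}
Both $\O\to R\rho_*\O$ and the K\"unneth map are canonical, so (\ref{power}) is equivariant.

\medskip

{\bf D.} By Kapranov's theorem \cite{Ka}, the sections of $\psi_T$ define a birational morphism $\Mbar_T\to\CC P^{|T|-2}$. These sections come from $1$-forms with simple poles at the points of $T$. Taking residues identifies them with the representation $\CC^T_0\subset\CC^T$ of vectors with zero sum.

From now on, $\sum_{b=1}^c$ means $-\sum_{b=c+1}^0$ when $c<0$.

\medskip

{\tt Lemma 3.} {\em Let $\tau$ permute $T$, and put $\chi(b)=\str_\tau H^*(\Mbar_T;\psi_T^b)$. Then for every $c\in\ZZ$,
\[ -\sum_{b=1}^c\chi(-b)\,q^{c-b}=\left[\frac{(1-q)\,q^c}{\det(1-q\tau\,|\,\CC^T)}\right]_+ .\]}

{\tt Proof.} A birational morphism of smooth projective varieties pushes $\O$ forward to $\O$, so $\chi(b)$ is the supertrace on $H^*(\CC P^{|T|-2};\O(b))$. By the usual description of this cohomology, the function
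\[ \frac{1}{\det(1-q\tau\,|\,\CC_0^T)}=\frac{1-q}{\det(1-q\tau\,|\,\CC^T)} \]
expands as $\sum_{b\geq0}\chi(b)q^b$ at $0$, and as $-\sum_{b<0}\chi(b)q^b$ at $\infty$. For any $f$, the projection $[f]_+$ consists of the negative powers in the expansion at $0$ and the non-negative powers in the expansion at $\infty$. Apply this to $q^c$ times our function. \qed

\section{Proof of the Proposition}

Both sides are additive in $G$, $V$ and the $w_\nu$, and scalars come out of them in the same way. So we may assume that $G=Eq^a$ and $w_\nu=\phi_\nu q^{a_\nu}$, where $E$, $\phi_\nu$ and $V$ are bundles.

Take $J=\ZZ/k\ZZ$. Let $\gamma$ act on $\M_J$ by $h$ on the old points and by $j\mapsto j+1$ on the new ones. Give the new points the input $\phi_jq^{a_j}=Eq^a$, and put
\[ W=\pi^*V\otimes\bigotimes_p\ev_p^*\phi_p,\qquad \L=\bigotimes_pL_p^{a_p},\qquad \bar\L=\bigotimes_p\bar L_p^{a_p},\]
with products over all points, old and new.

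By (V1), formula (\ref{power}) for $F=\ev^*E\otimes\omega^a$, and Lemma 1(a), the left side of the Proposition is $\str(W\otimes\bar\L)$. On the other hand, $\str(W\otimes\L)$ is the term $r=k$, $m=1$ on the right side, since $(1-q)P_1=G$. By (\ref{compare}),
\[ \L=\bar\L\otimes\O\Big(\sum_Tc_TD_T\Big),\qquad c_T=\sum_{p\in T}a_p .\]
We pass from $\L$ to $\bar\L$ by removing the summands $c_TD_T$, one $\gamma$-orbit of tails at a time, in order of non-decreasing $|T|$. We will see that the changes in the supertrace are the remaining terms on the right side.

\medskip

Consider the step which removes an orbit $O$ of $r$ tails. Let $c$ be their common coefficient, $D$ the sum of their divisors, and $Z$ the intersection of these divisors. Let $\L'$ be the line bundle after this step, so that before it we had $\L'(cD)$. By Lemma 2, applied $|c|$ times, the supertrace changes by
\begin{equation}\label{jump}
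-\sum_{b=1}^c\str\big(W\otimes\L'(bD)\otimes\O_Z\big).
\end{equation}

Distinct members of $O$ have equal size, so they are not nested. Hence $Z$ is empty, and (\ref{jump}) vanishes, unless they are pairwise disjoint. Suppose they are. Every tail meets $J$, so the sets $T\cap J$ for $T\in O$ form a translation-invariant partition of $\ZZ/k\ZZ$ into $r$ blocks. Thus $k=rm$, and the blocks are the residue classes modulo $r$. There are two possibilities.
\begin{itemize}
\item[(i)] The tails are the residue classes themselves. There is one such orbit for each factorization $k=rm$ with $m\geq2$.
\item[(ii)] Each tail is a residue class together with one old point, and these old points form an $r$-cycle of $h$. Each cycle of length $r_\nu\mid k$ gives $r_\nu$ such orbits, because a chosen point of the cycle can be joined to any of the classes.
\end{itemize}
Write $Z=\M'\times\prod_{T\in O}\Mbar_T$. In case (i), $\M'=X_{g,n+r,d}$ and $\gamma$ acts on it as $h\sqcup(r)$. In case (ii), $\M'=\M$ and $\gamma$ acts as $h$.

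\medskip

Next we restrict $\L'$ to $Z$. A tail $T'$ not yet removed is at least as large as the members of $O$, and is not one of them. If $D_{T'}$ meets $Z$, then each member of $O$ is either disjoint from $T'$ or strictly contained in it. Since the members cover $J$, it follows that $T'$ is the preimage of a tail of $\M'$. Conversely, a tail of $\M'$ contains a new point, which is a collapsed member of $O$. So its preimage is strictly larger than that member, and has not been removed.

The bundles $\bar L_p$ restrict to the corresponding bundles of $\M'$. Therefore (\ref{compare}), applied on $\M'$, shows that $\L'|_Z$ is the product of the cotangent lines of $\M'$, with the exponent $c$ at each collapsed point and the original exponents at the other points. Consequently, in $W\otimes\L'(bD)|_Z$ each $T\in O$ contributes the factor
\[ \ev_T^*\Big(\bigotimes_{p\in T}\phi_p\Big)\otimes L_T^{c-b}\otimes\psi_T^{-b},\]
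and the other points keep their inputs.

Push forward to $\M'$, which replaces $\psi_T^{-b}$ with $H^*(\Mbar_T;\psi_T^{-b})$. The renumbering $\gamma$ carries each of the $r$ factors to the next. Its power $\gamma^r$ induces on $T$ a permutation $\tau$, which is an $m$-cycle on $T\cap J$ and fixes the old point if there is one. By Lemmas 1(b) and 3, the change (\ref{jump}) is the correlator on $\M'$ whose input at the $r$-cycle of collapsed points is
\[ \tr_\tau\Big(\bigotimes_{p\in T}\phi_p\Big)\cdot\left[\frac{(1-q)\,q^c}{\det(1-q\tau\,|\,\CC^T)}\right]_+ .\]

In case (i), the trace is $\Psi^mE$ by Lemma 1(a), the exponent is $c=am$, and the determinant is $1-q^m$. So the input is $[(1-q)P_m]_+$.

In case (ii), the trace is $\phi_\nu\Psi^mE$, the exponent is $c=a_\nu+am$, and the determinant is $(1-q)(1-q^m)$. So the input is $[w_\nu P_m]_+$.

Summing over the orbits gives the Proposition. \qed

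\section{Proof of the Theorem}

Serre duality on the universal curve gives $\Psi^{-1}\kappa(E)=-\kappa(q\Psi^{-1}E)$ for $E\in K$. For $k>0$ put $G^{(k)}=E^{(k)}+q\,\Psi^{-1}E^{(-k)}$. Since $-1/(1-q^{-m})=q^m/(1-q^m)$, we have
\[ \log\Theta=\sum_{k>0}\frac{\Psi^k\kappa(G^{(k)})}{k},\qquad A_r=\sum_{m>0}\frac{\Psi^mG^{(rm)}}{m(1-q^m)} .\]
We claim that
\begin{equation}\label{R}
\frac{d}{ds}\F^{s\E}-\p_A\F^{s\E}-\frac{\Omega_{s\E}(\y_1,A_1\y_1)}{2\h}
\end{equation}
does not depend on $\t$. This implies the Theorem. Indeed, apply the claim to the datum $\E^{(r\bullet)}$, whose multipliers are $A_r,A_{2r},\dots$, and to the variables $\t_r,\t_{2r},\dots$. Then apply $\Psi^r/r$ and sum over $r$. By (\ref{D}), the result is (\ref{flow}) up to a summand independent of $\t$.

\medskip

Differentiation in $s$ inserts $\log\Theta$ into the correlators. Apply the Proposition with $V=\Theta^s$ and $G=G^{(k)}$, divide by $k$, and sum over $k>0$. By (V1), $\Theta^s$ pulls back to the twisting class of $X_{g,n+r,d}$. Since $1/k=1/rm$, the first sum in the Proposition gives the derivative of $\F^{s\E}$ along $\dot\t_r=[A_r(1-q)]_+$. Since $r_\nu/k=1/m$, the second gives the derivative along $\dot\t_r=[A_r\t_r]_+$. Together they give $\p_A\F^{s\E}$.

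Thus the part of (\ref{R}) of genus $g$, weight $n$ and degree $d$ vanishes whenever $(g,n,d)$ is stable. The part with $(g,n,d)=(1,0,0)$ is independent of $\t$. There remains the part $R/\h$ with $g=d=0$, which has weight at most $2$. We show that $R=0$ by means of the ordinary string equation.

\medskip

By (V2), for $g=d=0$ the twisting class is $\Delta=e^{s\delta_1}\in K$. Let $\Phi_\Delta/\h$ be the corresponding part of (\ref{F}), the unstable term included. It is linear in $\Delta$. Write $\Omega=\Omega_{s\E}$, $\y=\y_1$ and $H(f)=\Omega(\y,f\y)/2$. Then
\[ R=\Phi_{\delta_1\Delta}-\p_A\Phi_\Delta-H(A_1).\]
Put $B=1/(1-q)$. Let $\p_B$ be the derivative in $\y_1$ alone along $[B\y]_+=1-\nabla\t_1$, where $\nabla u=(u(q)-u(1))/(q-1)$. We have
\begin{equation}\label{string}
(1-\p_B)\,\Phi_\Delta=-\tfrac12\big(\t_1(1),\t_1(1)\big)_{s\E}=H(B).
\end{equation}
In weights $\geq3$ this is the Proposition with $k=1$ and $G=1$. In weights $\leq2$, the derivative $\p_B\Phi_\Delta$ comes from $X_{0,3,0}=X$ and equals
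\[ \tfrac12\big(\t_1(1),\t_1(1)\big)_{s\E}+\tfrac12\big(\Psi^2\t_2(1),1\big)_{s\E}.\]
The second summand cancels against the unstable term of $\Phi_\Delta$, which proves (\ref{string}). Likewise $(1-\p_B)\Phi_{\delta_1\Delta}=H(\delta_1B)$.

The derivatives $\p_A$ and $\p_B$ commute, because $A_1$ and $B$ commute and preserve $\K_-$. Therefore
\[ (1-\p_B)R=H(\delta_1B)-H(A_1)-\big(\p_AH(B)-\p_BH(A_1)\big).\]
The $\Omega$-adjoint of multiplication by $f(q)$ is multiplication by $f^*=f(q^{-1})$. We have $A_1^*=\delta_1-A_1$ and $B^*=1-B$. Hence the forms $\Omega(u,A_1v)$ and $\Omega(u,Bv)$ are symmetric on $\K_+$, and
\begin{align*}
\p_AH(B)-\p_BH(A_1)&=\Omega([A_1\y]_+,B\y)-\Omega([B\y]_+,A_1\y)\\
&=\Omega(A_1\y,B\y)\\
&=H(A_1^*B-B^*A_1)=H(\delta_1B)-H(A_1).
\end{align*}
The second equality holds because $\K_\pm$ are Lagrangian, and the third by the antisymmetry of $\Omega$. So $(1-\p_B)R=0$.

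\medskip

Suppose $R\neq0$, and let $R'$ be its non-zero part of top weight. The derivative along the constant $1$ lowers the weight. So the sum of $R'$ and its derivative along $\dot\t_1=\nabla\t_1$ is zero. Since the weight is at most $2$, the terms of $R'$ are of three kinds, and this equation holds for each kind separately.

A term independent of $\t_1$ vanishes at once.

A linear form $\ell(\t_1)$ satisfies $\ell(u+\nabla u)=0$. Taking $u=(q-1)v$ gives $\ell(qv)=0$ for all $v\in\K_+$, so $\ell=0$.

The polarization $\beta$ of a quadratic form in $\t_1$ satisfies
\[ \beta(u,v)+\beta(\nabla u,v)+\beta(u,\nabla v)=0 .\]
Since $\nabla$ lowers the degree of polynomials, $\beta$ vanishes on $K[q]$ by induction. Replacing $u,v$ by $(q-1)u,(q-1)v$ turns the equation into $\beta(qu,qv)=\beta(u,v)$. So $\beta$ vanishes on all Laurent polynomials.

Thus $R'=0$, a contradiction. Hence $R=0$, and the Theorem is proved. \qed

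\end{document}
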